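# Optimal Causal Energy Allocation for Wireless Communications with a Finite Battery Is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a transmitter that runs on harvested energy and stores it in a finite battery. If future arrivals are known, its throughput is maximized by a form of water-filling. No comparable solution has been found for causal side information (SI), even for a static channel with independent and identically distributed (i.i.d.) arrivals. We prove that no efficiently computable solution exists unless P = PSPACE. For every fixed battery size, computing the optimal power or the maximum throughput to a requested number of bits is PSPACE-complete in this simplest model. The long-run average throughput is PSPACE-hard. So is the Shannon capacity of the finite-battery Gaussian channel whose receiver also observes the arrivals, when the battery size is part of the input. These results follow from a structural theorem: for a suitable harvest distribution, the optimal power, as a function of the battery level, contains the truth table of any prescribed quantified Boolean formula.

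## I. Introduction

An energy harvesting transmitter must decide in every slot how much of its stored energy to spend. Spending too much leaves later slots without power, while saving too much causes the battery to overflow. The best compromise depends on what is known about the future.

Ho and Zhang [1] studied this problem with full SI and with causal SI. For full SI and an unlimited battery they obtained staircase water-filling, and directional water-filling handles a finite battery [2]. For causal SI they gave a dynamic program, to be tabulated offline, and proved concavity and monotonicity properties. They also observed that solving it becomes prohibitive for long horizons.

Much subsequent work has sought an explicit causal solution, especially for a static channel with i.i.d. arrivals. The optimum is known for Bernoulli arrivals [3], and it is greedy for sufficiently small batteries [4]. For general distributions there are constant-gap policies [3] and a maximin optimal policy [5]. A recent account [6] describes the exact problem as open, with no general closed-form solution known. The Shannon capacity has a similar status: it is known for an unlimited battery [7], whereas for a finite battery there are multi-letter formulas and constant-gap approximations [8].

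To our knowledge, the closest complexity result is that of Halman et al. [9]. They proved #P-hardness of single-item inventory control with time-varying independent demands, and gave an approximation scheme, later extended in [10]. PSPACE-hardness proofs for sequential decisions, beginning with [11], typically use discrete choices and a state with many components. Uncomputability of capacity is known for specially designed finite-state channels [12]. None of these constructions applies to a single battery, where the state is one number, the objective is concave, and every slot has the same reward and noise distribution.

In this work we determine the complexity of the causal problem. Our contributions are as follows.

- One i.i.d. harvest distribution can make the optimal policy evaluate an arbitrary quantified Boolean formula (QBF) on all of its inputs (Theorem 2).
- For every fixed battery size, the optimal power and the finite-horizon throughput are PSPACE-complete, and the long-run throughput is PSPACE-hard (Theorems 1 and 3).
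- Under standard assumptions, offline preprocessing cannot produce a compact optimal policy, and the running time of a lookup table cannot be improved beyond a logarithmic factor in the exponent (Corollaries 1 and 2).
- The Shannon capacity with arrivals known at both ends is PSPACE-hard (Theorem 4).

These are worst-case statements about high precision. They rule out general solutions that can be evaluated efficiently to many digits, as water-filling can. They are compatible with the good performance of simple policies at fixed accuracy.

Section II fixes the model, and Section III treats the dynamic program. Sections IV and V contain the structural theorem and its consequences, and Section VI concludes. Longer proofs are in the appendices.

## II. System Model

We use the model of [1], with slots $k=1,\dots,K$.

*1) Mutual Information:* Spending energy $T_k$ at signal-to-noise ratio (SNR) $\gamma_k>0$ yields $\ln(1+\gamma_kT_k)$ nats. We also call $T_k$ the power.

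*2) Battery Dynamics:* If $H_k\ge0$ is harvested during slot $k$, then
$$0\le T_k\le B_k,\qquad B_{k+1}=\min\{B_k-T_k+H_k,\;B_{\max}\}.\tag{1}$$
We call $B_k-T_k$ the *saving*.

*3) Channel and Harvest Dynamics:* In the *Markov model*, $\{\gamma_k\}$ and $\{H_k\}$ are independent finite-state Markov chains. The *i.i.d. model* is the special case where $\gamma_k=1$ and the $H_k$ are i.i.d. with finite support. A constant SNR can be absorbed into the unit of energy, so $B_{\max}$ then represents the peak SNR.

*4) Computational Model:* All data are rational and written in binary, except that $K$ is written in unary. The instance length is $N$. To *compute* a quantity means to approximate it within $2^{-b}$, given an additional input $b$ in unary.

Such a problem is PSPACE-hard if an oracle for it allows the truth of QBFs to be decided in polynomial time [13]. It is PSPACE-complete if it is also solvable in polynomial space. Our reductions make at most two oracle calls. For comparison, each full-SI instance is a concave program with $O(K)$ variables and linear constraints, and is solvable in polynomial time.

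## III. Causal Side Information

### A. Problem Statement

The transmitter observes $(\gamma_k,H_{k-1},B_k)$ before choosing $T_k$. The maximum expected throughput from slot $k$ onward satisfies Bellman's equations [1, Lemma 1]: $J_K=\ln(1+\gamma B)$ and
$$J_k(\gamma,H,B)=\max_{0\le T\le B}\Big\{\ln(1+\gamma T)+\mathbb E\big[J_{k+1}\big(\gamma_{k+1},H_k,\min\{B-T+H_k,B_{\max}\}\big)\,\big|\,\gamma_k=\gamma,\,H_{k-1}=H\big]\Big\}.\tag{2}$$

In the i.i.d. model we write $J_k(B)$ for the value and $T_k(B)$ for the maximizer. We are interested in $T_1(B_1)$, $J_1(B_1)$, and the long-run throughput
$$\Theta=\lim_{K\to\infty}J_1(B_1)/K .$$
This limit exists and does not depend on $B_1$, because $J_1(B_{\max})$ is subadditive in $K$ and $J_1(B_{\max})-J_1(0)\le B_{\max}$.

### B. Optimal Solution

For the i.i.d. model, put $m_k(B)=1/(1+T_k(B))$. For $k<K$, define
$$D_k^+(x)=\mathbb E\big[m_{k+1}(x+H);\,x+H<B_{\max}\big],\qquad D_k^-(x)=\mathbb E\big[m_{k+1}(x+H);\,x+H\le B_{\max}\big].$$
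The following properties refine [1, Theorems 1 and 2] by standard arguments, given in Appendix A.

**Lemma 1.**

(a) $J_k$ is concave and $J_k'=m_k$. Both $T_k(B)$ and $B-T_k(B)$ are non-decreasing, so $T_k$ and $m_k$ are 1-Lipschitz.

(b) For $B>0$ and $k<K$, the optimal saving $x$ satisfies $x<B$ and $m_k(B)\ge D_k^+(x)$. If $x>0$, then also $m_k(B)\le D_k^-(x)$.

(c) Let $0\le\hat x<B$, $\hat m=1/(1+B-\hat x)$ and $\delta\ge0$. Suppose that $D_k^+(\hat x)\le\hat m+\delta$, and that either $\hat x=0$ or $D_k^-(\hat x)\ge\hat m-\delta$. Then $|m_k(B)-\hat m|\le\delta$.

Let $\pi=\Pr(H\ge B_{\max})$. Applying (c) with the optimal saving of slot $k+1$ gives
$$\|m_k-m_{k+1}\|_\infty\le(1-\pi)\,\|m_{k+1}-m_{k+2}\|_\infty.\tag{3}$$
Hence, if $\pi>0$, $T_1$ converges as $K\to\infty$ to the stationary policy that solves the average-reward Bellman equation.

### C. Numerical Computations

**Theorem 1.** In the Markov model, $T_1$ and $J_1$ can be computed in polynomial space. In the i.i.d. model with fixed $B_{\max}$, they can also be computed in time $\mathrm{poly}(N)\,2^{O(b)}$. The same bounds hold for $\Theta$ on i.i.d. instances with $\pi$ bounded below by a positive constant.

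*Proof.* Each $J_k$ is non-decreasing and $\gamma_{\max}$-Lipschitz in $B$, since an energy deficit can be absorbed by reducing the total power by that amount. In (2), round powers and battery levels down to multiples of $\delta$, and evaluate each expression within $\delta$. The total error is $O(K(1+\gamma_{\max})\delta)$.

Depth-first evaluation needs $K$ stack frames of polynomial size. Storing a table instead gives the time bound. The first-slot objective is strongly concave with modulus $\gamma_1^2/(1+\gamma_1B_1)^2$, so its approximate maximizers approximate $T_1$.

Finally, the Bellman operator is monotone and commutes with adding constants. Thus $\Theta$ lies between the minimum and maximum of $J_1-J_2$. By (3), these differ by at most $B_{\max}(1-\pi)^{K-2}$. ∎

## IV. I.I.D. Harvested Energy: Structural Properties

We first define an idealized network of allocation steps and show that it can evaluate QBFs. We then embed any such network in a single harvest distribution.

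### A. Shear Circuits

Let $\psi:\mathbb R\to[0,\infty)$ be bounded and non-decreasing. For each $y$, exactly one $z$ satisfies $y-z\in[\psi(z-),\psi(z+)]$. Define the *shear* of $\psi$ by
$$(\mathcal S\psi)(y)=y-z .$$
This is the Yosida approximation of $\psi$. It splits an amount $y$ into a saving $z$ and an expenditure $y-z$. The function $\mathcal S\psi$ is continuous and non-decreasing, with the same bounds as $\psi$. Directly from the definition, for $z_1<z_2$,
$$\psi=v\ \text{ on }[z_1,z_2]\quad\Longrightarrow\quad \mathcal S\psi=v\ \text{ on }[z_1+v,\,z_2+v].\tag{4}$$

A *circuit with gain* $q\in(0,1/4]$ is a layered directed acyclic graph. Its root $r$ has depth $0$, and each edge increases the depth by one. Every node $a$ carries a function $\Phi_a$ and is of one of two types.

- A *source*, with height $h_a>0$, has $\Phi_a=\mathcal S[h_a\mathbf 1_{[0,\infty)}]$.
- A *gate*, with children $a',a''$ (possibly equal) and shifts $d',d''$, has
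$$\Phi_a=\mathcal S\big[q\Phi_{a'}(\cdot+d')+q\Phi_{a''}(\cdot+d'')\big].$$

For a QBF $Q$ with $n_0$ free variables, let $Q(i)\in\{0,1\}$ be its value on the binary digits of $i$.

**Lemma 2.** From $Q$ one can construct a graph in polynomial time. Given also any rational $q\in(0,1/4]$, one can compute in polynomial time its heights and shifts, and rationals $y_0,\sigma,v_0,\beta,\varepsilon$, such that
$$\Phi_r(y_0+\sigma i)=v_0+\beta i+\varepsilon Q(i),\qquad 0\le i<2^{n_0}.$$
Moreover $\varepsilon\ge q^{P}$, and all heights, shifts and points $y_0+\sigma i$ have absolute value at most $2^P$. Here $P$ is polynomial in $|Q|$ and independent of $q$.

The proof is in Appendix B. By (4), the value of a plateau determines how far the shear moves it. A narrow step is therefore carried to one side or the other of an observation point, according to a stored value. One shear performs exponentially many such comparisons at once.

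### B. Embedding a Circuit in the Harvest Distribution

**Lemma 3.** Fix $B^\circ\ge1$. There is a polynomial $C=C(M)\ge1$, depending only on $B^\circ$, with the following property. Given a rational $B_{\max}\in(0,B^\circ]$ and a graph with $M-1$ nodes, one can compute rationals $q\in[1/C,1/4]$ and $\theta\in[1/C,2/3]$ in polynomial time.

Take any circuit on this graph with gain $q$ and rational heights and shifts of absolute value at most an integer $U\ge1$. Put $\lambda=1/(4U)$, and take a rational $w\in(0,B_{\max}/C]$. One can compute in polynomial time a harvest distribution and rationals $B_0,T_0$ such that
$$\Big|T_1(B_0+w\lambda y)-T_0-w\lambda\big[(1-\theta)y+\theta\Phi_r(y)\big]\Big|\le Cw^2\tag{5}$$
for all $|y|\le U$ and $K\ge K_0:=\lceil2\log_2(1/w)\rceil+1$.

If probability $\zeta\le B_{\max}/C$ is moved from the harvest value $B_{\max}$ to any other value, then (5) holds with right side $C(w^2+\zeta)$. In both cases $\pi\ge\min\{1,B_{\max}\}/4$, and the battery levels in (5) are at most $B_{\max}-w$.

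The proof is in Appendix C. Each node receives a small window of battery levels, and each edge receives a harvest value. The difficulty is that i.i.d. arrivals cannot be told which node is active, so every edge acts in every window. We resolve this by placing overflow thresholds around each node. An arrival intended for another node then leads to a level where the optimal saving is pinned at a threshold. Its contribution is explicit and can be compensated.

**Theorem 2.** Fix $B^\circ\ge1$. Given a rational $B_{\max}\in(0,B^\circ]$ and a QBF $Q$ with $n_0$ free variables, one can compute in polynomial time a harvest distribution, a polynomially bounded $K_0$, arithmetic progressions $B^{(i)}$ and $T^{(i)}$, and a number $\varepsilon_0>0$ such that
$$\big|T_1(B^{(i)})-T^{(i)}-\varepsilon_0\,Q(i)\big|\le\varepsilon_0/10\tag{6}$$
for all $0\le i<2^{n_0}$ and $K\ge K_0$.

One can also compute $\zeta>0$ such that (6) survives moving probability $\zeta$ from $B_{\max}$ to any other value. Both $\varepsilon_0$ and $\zeta$ are at least $B_{\max}2^{-\mathrm{poly}(|Q|)}$, where the polynomial depends only on $B^\circ$.

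*Proof.* Take the graph from Lemma 2, then $q$ and $\theta$ from Lemma 3, and then the heights and shifts from Lemma 2. Apply (5) at $y=y_0+\sigma i$, with
$$U=2^P,\qquad w=\frac{B_{\max}\lambda\theta\varepsilon}{20CB^\circ},\qquad \varepsilon_0=w\lambda\theta\varepsilon,\qquad \zeta=\frac{\varepsilon_0}{20C}.$$
Then $C(w^2+\zeta)\le\varepsilon_0/10$. ∎

*Remark 1.* Since (6) holds for every $K\ge K_0$, it also holds for the optimal stationary policy.

## V. I.I.D. Harvested Energy: Complexity

### A. Optimal Power and Throughput

**Theorem 3.** Fix any rational $B_{\max}>0$. In the i.i.d. model, computing $T_1(B_1)$ and computing $J_1(B_1)$ are PSPACE-complete. Computing $\Theta$ is PSPACE-hard, and is PSPACE-complete on instances with $\pi\ge\min\{1,B_{\max}\}/4$.

*Proof.* The upper bounds are in Theorem 1. For hardness, apply Theorem 2 to a formula $Q$ without free variables. By (6), the value $T_1(B^{(0)})$ decides $Q$.

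Let $\tau=\varepsilon_0/10$. Since $T_1$ is 1-Lipschitz, it stays within $\varepsilon_0/5$ of $T^{(0)}+\varepsilon_0Q$ on $[B^{(0)},B^{(0)}+\tau]$. Lemma 1(a) gives
$$\frac{J_1(B^{(0)}+\tau)-J_1(B^{(0)})}{\tau}\ \begin{cases}\ge m^{\rm F}:=(1+T^{(0)}+\varepsilon_0/5)^{-1},&Q\text{ false},\\[2pt] \le m^{\rm T}:=(1+T^{(0)}+4\varepsilon_0/5)^{-1},&Q\text{ true}.\end{cases}\tag{7}$$
As $m^{\rm F}-m^{\rm T}=\Omega(\varepsilon_0)$, two values of $J_1$ decide $Q$.

For the long-run throughput, form distributions $\mu$ and $\mu'$ by moving probability $\zeta$ from $B_{\max}$ to $B^{(0)}$ and to $B^{(0)}+\tau$, respectively. Appendix D shows that
$$\frac{\Theta(\mu')-\Theta(\mu)}{\zeta p_0\tau}\ \begin{cases}\ge m^{\rm F},&Q\text{ false},\\ \le m^{\rm T},&Q\text{ true},\end{cases}\tag{8}$$
where $p_0=\Pr(H=0)$ is bounded below in terms of $B^\circ$. It therefore suffices to know both throughputs within $B_{\max}^3\,2^{-\mathrm{poly}(|Q|)}$. ∎

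A designer may be willing to spend unlimited time offline, provided the resulting controller is small. This does not avoid the difficulty.

**Corollary 1.** Fix $B_{\max}$. Suppose that for every i.i.d. instance and every $b$, some Boolean circuit of size $\mathrm{poly}(N,b)$ maps each $b$-bit battery level $B$ to within $2^{-b}$ of $T_1(B)$. Then $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$.

*Proof.* For each PSPACE language and each length $n_0$, a polynomial-size QBF with $n_0$ free variables expresses membership [13]. Apply Theorem 2 to it. On input $i$, round $B^{(i)}$ to polynomially many bits, evaluate the assumed circuit, and compare the result with $T^{(i)}+\varepsilon_0/2$. The rounding is harmless because $T_1$ is 1-Lipschitz. ∎

The lookup table of Theorem 1 takes time $\mathrm{poly}(N)2^{O(b)}$. Under the exponential time hypothesis (ETH), this is nearly optimal.

**Corollary 2.** Fix $B_{\max}$. Under ETH, $T_1(B_1)$ cannot be computed in the i.i.d. model in time $\mathrm{poly}(N)\,2^{o(b/\log b)}$.

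*Proof.* By sparsification [14] and the textbook reduction from 3-SAT, ETH excludes a $2^{o(n)}$-time algorithm for subset sum with $n$ positive integers $a_1,\dots,a_n$ of $O(n)$ bits.

Start from a source $\Phi^0$ of height $h=1/(n+2)$, and set
$$\Phi^k=\mathcal S\big[q\Phi^{k-1}+q\Phi^{k-1}(\cdot-a_k)\big].$$
All these functions are at most $h$. Induction using (4) shows that, for each integer $j$, the function $\Phi^k$ is constant on $[j+(k+1)h,\,j+1]$. Its value there is $hq^k$ times the number of subsets of $\{a_1,\dots,a_k\}$ with sum at most $j$.

Thus $\Phi^n(t+1)-\Phi^n(t)$ counts the subsets with sum $t$, in units of $hq^n=2^{-O(n\log n)}$. Lemma 3, with $U=2^{O(n)}$ and a suitable $w=2^{-O(n\log n)}$, recovers this count from two values of $T_1$ with $b=O(n\log n)$. ∎

### B. Channel Capacity

Now let each slot be one use of the real channel $Y_k=X_k+Z_k$, with i.i.d. standard Gaussian noise. The input $X_k$ depends on the message and on $H_1,\dots,H_{k-1}$, and obeys (1) with $T_k=X_k^2$. The decoder also observes the arrivals. Let $\mathsf C$ denote the capacity, which is called $C^{\rm causal}_{\rm TxRx}$ in [8].

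**Theorem 4.** Computing $\mathsf C$, given $B_{\max}$ and a finitely supported i.i.d. harvest distribution, is PSPACE-hard.

*Proof.* We first show that, for $B_{\max}\le1$ and with an absolute implied constant,
$$\Theta/2-O(B_{\max}^4)\le\mathsf C\le\Theta/2.\tag{9}$$

The upper bound is from [8]. Indeed, for any code, the powers $\mathbb E[X_k^2\mid H_1,\dots,H_{k-1}]$ form a feasible causal policy, by concavity of the minimum in (1). Fano's inequality and the Gaussian entropy bound then apply.

For the lower bound, divide time into blocks of $K$ slots. In each block, run the optimal policy for an initially empty battery and send $X_k=\pm\sqrt{T_k}$. This is feasible whatever the true initial charge. The blocks form a memoryless channel whose state is known to the decoder. The rate $K^{-1}\sum_k\mathbb E\,I_\pm(T_k)$ is therefore achievable, where $I_\pm(T)$ is the mutual information of equiprobable antipodal signaling.

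The difference $\frac12\ln(1+T)-I_\pm(T)$ is the relative entropy of the output from a Gaussian of the same variance. It is at most $\ln(1+\chi^2)$. With $t=T/(1+T)$, a Gaussian integral gives
$$\ln(1+\chi^2)=-\tfrac12\ln(1-t^2)-\frac{t^2}{1-t^2}+\ln\cosh\frac{t}{1-t^2}=O(t^4).$$
Letting $K\to\infty$ proves (9).

Now take $B^\circ=1$ in the proof of Theorem 3. That proof tolerates an error $B_{\max}^3\,2^{-\mathrm{poly}(|Q|)}$ in each throughput, with a polynomial independent of $B_{\max}$. Choose $B_{\max}=2^{-P'}$ for a sufficiently large polynomial $P'$ in $|Q|$. The error in (9) is then below this tolerance, so $\mathsf C(\mu)$ and $\mathsf C(\mu')$ decide $Q$. ∎

## VI. Conclusion

With a finite battery, causal energy allocation is PSPACE-complete, already for a static channel and i.i.d. arrivals. The optimal power is monotone and Lipschitz in the battery level, yet its fine structure can encode any polynomial-space computation. Unless P = PSPACE, water-filling therefore has no efficient causal counterpart valid for all harvest distributions. We have not determined the complexity of the finite-horizon problem with an unlimited battery, since our construction uses overflow. The complexity of the capacity when the receiver does not observe the arrivals also remains open.

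## Appendix A: Proof of Lemma 1

We use backward induction, starting from $T_K(B)=B$, and include the assertion that $T_k(B)>0$ for $B>0$.

The function $W(x)=\mathbb E J_{k+1}(\min\{x+H,B_{\max}\})$ is concave, with right and left derivatives $D_k^+$ and $D_k^-$. Hence
$$J_k(B)=\max_{0\le x\le B}\{\ln(1+B-x)+W(x)\}$$
is concave and continuous, with a unique maximizer that is continuous in $B$. For $B>0$ we have $D_k^-(B)<1$, so saving everything is not optimal. The first-order conditions now give (b).

Fix an interior $B$ with optimal saving $x$. The smooth function $B'\mapsto\ln(1+B'-x)+W(x)$ lies below $J_k$ near $B$ and touches it at $B$. As in [15], concavity implies $J_k'(B)=m_k(B)$, and this extends to the endpoints by continuity. In particular, $T_k$ is non-decreasing.

Suppose levels $B<B'$ had optimal savings $x>x'$. Then $T_k(B')>T_k(B)$. But (b) gives $m_k(B)\le D_k^-(x)\le D_k^+(x')\le m_k(B')$, a contradiction. This proves (a).

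For (c), let $x$ be optimal. If $x>\hat x$, then
$$\hat m<m_k(B)\le D_k^-(x)\le D_k^+(\hat x)\le\hat m+\delta.$$
If $x<\hat x$, then $\hat m>m_k(B)\ge D_k^+(x)\ge D_k^-(\hat x)\ge\hat m-\delta$. ∎

## Appendix B: Proof of Lemma 2

Let $n$ be the total number of variables, and let $i_j$ denote the $j$th binary digit of $i$.

*1) Combs:* Let $h>0$ and $c_i=\sum_{j<n}i_js_j$, and assume $c_{i+1}-c_i>3h$ for $0\le i<2^n-1$. We build a chain of $n+1$ nodes whose last function vanishes at $-\infty$, rises by $\kappa=hq^n$ across each interval $[c_i,c_i+2h]$, and is constant elsewhere. We call this function a *comb*.

Put
$$\kappa_k=hq^k,\qquad \omega_k=\kappa_0+\dots+\kappa_k\le2h,\qquad \Gamma_k=\kappa_{k+1}+\dots+\kappa_n\le h.$$
Let $\Phi^0$ be a source of height $h$, and set
$$\Phi^{k+1}=\mathcal S\big[q\Phi^k+q\Phi^k(\cdot-s_k+2^k\Gamma_k)\big].$$
We claim that $\Phi^k$ rises by $\kappa_k$ across each interval $c_i-i\Gamma_k+[0,\omega_k]$, $i<2^k$, and is constant elsewhere.

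This holds for $k=0$. If it holds for $k$, the function inside the shear rises by $\kappa_{k+1}$ across each of these intervals for $i<2^{k+1}$. The intervals are disjoint and ordered. By (4), the shear moves the left end of the $i$th interval by $i\kappa_{k+1}$ and its right end by $(i+1)\kappa_{k+1}$. This is the claim for $k+1$. Taking $k=n$ gives the comb.

*2) Tables:* Say that $\Phi$ *stores* a function $f$ in *format* $(\sigma,\rho,\beta,\varepsilon)$ if, for some offsets $y_0,v_0$ and all $i$ in the domain of $f$,
$$\Phi(y)=v_0+\beta i+\varepsilon f(i)\qquad\text{whenever }|y-y_0-\sigma i|\le\rho .$$
The format is *admissible* if $\sigma\ge1$ and $0<\varepsilon\le\rho\le1/8$. The offsets may differ between nodes. We always choose the shift on an edge to move the child's $y_0$ to zero.

Take a comb with $h=1/16$ and $c_i=i-i_j/2$. It equals $\kappa(i+i_j)$ within distance $1/8$ of $i-1/4$. Similarly, the comb with $c_i=i+i_j/2$ equals $\kappa(i+1-i_j)$ within distance $1/8$ of $i+1/4$. Thus all literals are stored in the admissible format $(1,1/8,\kappa,\kappa)$.

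*3) Boolean Gates:* As in monotone circuit simulation [16], we keep each Boolean function together with its complement. Suppose $f,g,1-f,1-g$ are stored in one admissible format $(\sigma,\rho,\beta,\varepsilon)$. We use three layers.

*Addition.* Feed the nodes for $f$ and $g$ into a gate, and let $u=f+g$. By (4), the $i$th window moves by an affine function of $i$ plus $q\varepsilon u(i)$. The latter term is at most $\rho/2$. The gate therefore stores $u$ in format $(\sigma_1,\rho/2,\beta_1,q\varepsilon)$, where $\beta_1=2q\beta$ and $\sigma_1=\sigma+\beta_1$. A second gate stores $2-u$ in the same format.

*Comparison.* Put $\varepsilon_2=q^2\varepsilon$. Take a comb with $c_i=\sigma_1i$ and $h=\varepsilon_2/16$, so now $\kappa=q^n\varepsilon_2/16$. Feed it, unshifted, into a gate together with the node for $u$.

Put $\beta_2=q(\beta_1+\kappa)$ and $\sigma_2=\sigma_1+\beta_2$. For a known constant $v$, the function inside the shear equals
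$$v_i:=v+\beta_2i+\varepsilon_2u(i)\quad\text{on }\sigma_1i+[-\rho/2,0],\qquad v_i+q\kappa\quad\text{on }\sigma_1i+[2h,\rho/2].$$
Since $2h+q\kappa\le\varepsilon_2/4$, property (4) shows that the output $\Phi$ satisfies
$$\Phi\big(v+\sigma_2i+\varepsilon_2u(i)+t\big)=\begin{cases}v_i,&-\rho/2\le t\le0,\\ v_i+q\kappa,&\varepsilon_2/4\le t\le\rho/2.\end{cases}$$
Also $11\varepsilon_2/4<\rho/2$. Hence, for each $\ell\in\{0,1,2\}$,
$$\Phi(y)=v+\beta_2i+\varepsilon_2u(i)+q\kappa\,\mathbf 1\{u(i)<\ell\}\quad\text{if }\ \big|y-v-\sigma_2i-(\ell-\tfrac12)\varepsilon_2\big|\le\varepsilon_2/4.\tag{10}$$
Build the same node for $2-u$.

*Cancellation.* Feed these two nodes into a gate. Align the windows (10) of the first for a chosen $\ell\in\{1,2\}$ with those of the second for $\ell=0$. The terms $\varepsilon_2u(i)$ and $\varepsilon_2(2-u(i))$ add to a constant. By (4), the output stores $\mathbf 1\{u<\ell\}$ in format
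$$\big(\sigma_2+2q\beta_2,\ \varepsilon_2/8,\ 2q\beta_2,\ q^2\kappa\big).\tag{11}$$

This format is admissible and depends only on the input format and on $n,q$. The choices $\ell=1,2$ give NOR and NAND. Starting from the complements gives AND and OR in the same format.

*4) Quantifiers:* Write $Q$ in prenex form, with free variables $i_0,\dots,i_{n_0-1}$ and innermost quantified variable $i_{n-1}$. Express its matrix as a layered AND/OR circuit over literals, using $f\wedge f$ to carry a value across a layer. Apply the preceding construction layer by layer.

A node storing $f$ on $0\le i<2^{k+1}$ also stores $f(i)$ and $f(i+2^k)$ on $0\le i<2^k$, in the same format. Their AND or OR eliminates a universal or existential quantifier on $i_k$. Eliminating all quantifiers yields $Q$.

Every Boolean layer uses three depths, and each comb is a chain attached below the node that uses it. The graph is thus layered, has polynomial size, and does not depend on $q$.

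Each Boolean layer multiplies $\varepsilon$ by $q^{n+4}/16$. All node functions lie in $[0,1/16]$ and $\beta\le1$ throughout, so $\sigma$ grows by at most a constant per layer. This gives the stated magnitude bounds. All parameters arise from polynomially many additions and multiplications by $q$, by $1/2$, or by integers of absolute value at most $2^n$. Their bit lengths are therefore polynomial. ∎

## Appendix C: Proof of Lemma 3

Here and in Appendix D, $O(\cdot)$ hides polynomials in $M$ whose coefficients depend only on $B^\circ$. We take $C$ large enough to dominate them.

*1) Parameters:* Define
$$x_*=\frac{\min\{1,B_{\max}\}}{10},\qquad \Lambda=1+B_{\max}-x_*,\qquad \alpha=\frac{\Lambda}{1+x_*}>1,\qquad g=\frac1{5M(1+\alpha)},$$
$$\theta=\frac1{1+\alpha-g},\qquad p=\frac{g}{2(M(\alpha-1)+\theta)},\qquad \eta=2Mp,\qquad q=p\theta^2,$$
and $A=1+\eta+(1-\eta)\alpha$. Then $\theta<2/3$, $\eta\le1/5$, $q\le1/4$, and both $1/q$ and $1/\theta$ are $O(1)$. These choices ensure
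$$A-2p\theta=1/\theta.\tag{12}$$

*2) Rescaling the Circuit:* Add a blank node $0$, and number the nodes $0,\dots,M-1$. Give each source, and the blank node itself, two edges to the blank node with zero shift. Every node now has two outgoing edges. Write $a(e)$ and $a'(e)$ for the tail and head of edge $e$.

For the original nodes, put $\lambda_a=\lambda\theta^{\mathrm{depth}(a)}$ and $\phi_a(y)=\lambda_a\Phi_a(y/\lambda_a)$. Let $\phi_0=0$. Let $\tilde h_a=\lambda_ah_a$ for sources and $\tilde h_a=0$ otherwise. For an original edge with shift $d_e$, let $\tilde d_e=\lambda_{a'(e)}d_e$, and let $\tilde d_e=0$ for the added edges.

The shear commutes with this scaling, and $q=p\theta^2$. Therefore
$$\phi_a=\mathcal S\psi_a,\qquad \psi_a(z)=\tilde h_a\mathbf 1\{z\ge0\}+p\theta\sum_{e:\,a(e)=a}\phi_{a'(e)}(\theta z+\tilde d_e).\tag{13}$$
Moreover $0\le\phi_a,\psi_a\le1/4$ and $|\tilde d_e|\le1/4$.

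Let $\xi_a(y)$ be $\theta(y-\phi_a(y))$ clipped to $[-1,1]$. No clipping occurs for $|y|\le5/4$, while $\xi_a(y)=\operatorname{sgn}y$ for $|y|\ge1/\theta+1/4$.

*3) Placing the Nodes:* Put $L=1/\theta+2$ and $R=ML$. Let
$$s(X)=\sum_jr_j\mathbf 1\{X\ge t_j\}$$
have, for each node $a$, steps of height $R$ at $aL\pm1$ and a step of height $\tilde h_a$ at $aL$. Let $s_a$ be its value on $(aL-1,aL)$. With $\operatorname{sgn}0=0$, define
$$y_a=c+AaL+s_a-p\sum_e\big[a'(e)L+\operatorname{sgn}(a-a(e))\big]-p\theta\sum_{e:\,a(e)=a}\tilde d_e,$$
where $c$ is chosen so that $\max_ay_a=-R-1$. Define the edge offsets
$$o_e=y_{a'(e)}-a(e)L+\tilde d_e.$$
All these numbers are $O(1)$.

Fix a node $a$ and $|y|\le R$. Put $\xi=\xi_a(y)$ and $X=aL+\xi$. For each edge, put
$$u_e=X+o_e-y_{a'(e)}=(a-a(e))L+\xi+\tilde d_e,\qquad X_e=a'(e)L+\xi_{a'(e)}(u_e).$$
Then $|u_e|\le R$. We claim that
$$y_a+y\ \in\ c+AX-p\sum_eX_e+[s(X-),s(X+)].\tag{14}$$

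If $a(e)\ne a$, then $|u_e|\ge L-5/4$, so $\xi_{a'(e)}(u_e)=\operatorname{sgn}(a-a(e))$. If $a(e)=a$, then $|u_e|\le5/4$, so $\xi_{a'(e)}(u_e)$ is not clipped. Substitute these values and use (12) and (13). With $z=\xi/\theta$, the claim becomes
$$y\in z+[\psi_a(z-),\psi_a(z+)]+I,$$
where $I=\{0\}$ if $|\xi|<1$, $I=[0,R]$ if $\xi=1$, and $I=[-R,0]$ if $\xi=-1$.

If $\xi_a(y)$ is not clipped, this follows from the definition of the shear. If it is clipped above, monotonicity gives $0\le z+\psi_a(z)\le y\le R$. If it is clipped below, it gives $-R\le y\le z+\psi_a(z)\le0$. This proves (14).

*4) The Harvest Distribution:* Let $r_\Sigma=\sum_jr_j$. Use the following values, merging any that coincide.

| Harvest value | Probability |
|---|---|
| $B_{\max}-x_*+wo_e$, for each edge | $p$ |
| $B_{\max}-x_*-wt_j$, for each step | $wr_j/\Lambda$ |
| $0$ | $p_0=\dfrac{1-\eta}{\alpha}+\dfrac{w(1+x_*)}{\Lambda^2}\Big(p\sum_eo_e-r_\Sigma-c\Big)$ |
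| $B_{\max}$ | the remainder |

We have $1-1/\alpha\ge8x_*/(1+9x_*)>4x_*$. Even after moving probability $\zeta$,
$$\pi=(1-\eta)(1-1/\alpha)-O(w)-\zeta\ \ge\ 3x_* .$$
For large $C$, this is a valid distribution, its first two rows have values in $(0,B_{\max})$, and $p_0\ge1/(2\alpha)$.

Since $D_k^+(0)\le1-3x_*$, Lemma 1(c) with $\hat x=0$ and $\delta=0$ shows that the policy is greedy at low levels:
$$m_k(B)=1/(1+B)\qquad(0\le B\le3x_*,\ 1\le k\le K).\tag{15}$$

*5) Verification:* For $a$ and $|y|\le R$ as above, consider the battery level and candidate saving
$$B=B_{\max}+w(y_a+y),\qquad \hat x=x_*+wX.$$
They satisfy $0<\hat x<3x_*<B\le B_{\max}-w$. The candidate marginal value is
$$\hat m=\frac1{1+B-\hat x}=\frac1\Lambda-\frac w{\Lambda^2}(y_a+y-X)+O(w^2).\tag{16}$$
Let $\delta_k$ be the supremum of $|m_k(B)-\hat m|$ over all such $(a,y)$. Then $\delta_K\le1$. We evaluate the contributions to $D_k^\pm(\hat x)$ for $k<K$.

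- By (15), the zero arrival contributes $p_0/(1+x_*+wX)$.
- Edge $e$ leads to the level indexed by $(a'(e),u_e)$. Up to an error $p\delta_{k+1}+O(w^2)$, it contributes $p\big[\Lambda^{-1}-w\Lambda^{-2}(X+o_e-X_e)\big]$.
- Step $j$ leads to $B_{\max}+w(X-t_j)$. It is counted in $D_k^+$ when $X<t_j$, and in $D_k^-$ when $X\le t_j$. This level is within $O(w)$ of $B$, so the Lipschitz property gives $m_{k+1}=1/\Lambda$ there, up to $\delta_{k+1}+O(w)$. In total, the steps contribute $w\Lambda^{-2}(r_\Sigma-s(X\pm))$, up to $O(w)\delta_{k+1}+O(w^2)$.
- The value $B_{\max}$ contributes zero, and the moved mass contributes at most $\zeta$.

Expand the first contribution in $w$ and insert the definition of $p_0$. The sum is
$$D_k^\pm(\hat x)=\frac1\Lambda-\frac w{\Lambda^2}\Big[c+(A-1)X-p\sum_eX_e+s(X\pm)\Big],$$
with error at most $(\eta+O(w))\delta_{k+1}+O(w^2)+\zeta$.

Together with (14) and (16), this verifies the hypothesis of Lemma 1(c), and gives
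$$\delta_k\le\tfrac12\delta_{k+1}+O(w^2)+\zeta .$$
Hence $\delta_1=O(w^2+\zeta)$ for $K\ge K_0$. Taking reciprocals yields $T_1(B)=B-\hat x+O(w^2+\zeta)$.

Finally, apply this at the root with local coordinate $\lambda y$, where $|y|\le U$. No clipping occurs, so $\xi_r(\lambda y)=\theta\lambda(y-\Phi_r(y))$. We obtain (5) with
$$B_0=B_{\max}+wy_r,\qquad T_0=B_{\max}-x_*+w(y_r-rL).\qquad ∎$$

## Appendix D: Proof of (8)

For $\nu\in\{\mu,\mu'\}$, define
$$\Delta_k^\nu(x)=J_{k+1}^\nu\big(\min\{x+B^{(0)}+\tau,B_{\max}\}\big)-J_{k+1}^\nu\big(\min\{x+B^{(0)},B_{\max}\}\big).$$
Let $\mathbb E_\nu$ refer to the optimal policy and the arrivals for $\nu$, and let $x_k$ be its saving. Apply the Bellman inequality for each distribution along the optimal trajectory of the other, and sum over slots. This gives
$$\zeta\sum_{k<K}\mathbb E_\mu\Delta_k^{\mu'}(x_k)\ \le\ J_1^{\mu'}(B_1)-J_1^\mu(B_1)\ \le\ \zeta\sum_{k<K}\mathbb E_{\mu'}\Delta_k^\mu(x_k).\tag{17}$$
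Consider $2\le k\le K-K_0$ under either distribution.

*Case $H_{k-1}=0$.* By Appendix C and Lemma 1(a), the saving at a full battery in slot $k-1$ is $x_*+O(w+\zeta)\le3x_*$. By monotonicity, $B_k=x_{k-1}\le3x_*$. Then (15) gives $x_k=0$.

*Case $H_{k-1}\ne0$.* Now $B_k\ge B_{\max}-x_*-O(w)$. Suppose $x_k\le B_{\max}-B^{(0)}$, which is $O(w)$. Then $m_k(B_k)\le1/\Lambda+O(w)$. On the other hand, no edge arrival causes overflow from $x_k$, and always $m_{k+1}(B)\ge1/(1+B)$. The zero and edge arrivals alone therefore give
$$D_k^+(x_k)\ge\frac{1-\eta}{\alpha}+\frac\eta\Lambda-O(w)=\frac{1+(1-\eta)x_*}{\Lambda}-O(w).$$
For large $C$ this contradicts Lemma 1(b). Thus $x_k>B_{\max}-B^{(0)}$, and $\Delta_k^\nu(x_k)=0$ for both $\nu$.

Consequently, apart from at most $K_0$ bounded terms on each side, every expectation in (17) equals $p_0\Delta_k^\nu(0)$ for the corresponding $\nu$. Theorem 2 applies to both distributions, so $\Delta_k^\nu(0)/\tau$ obeys the bounds in (7). Dividing (17) by $K$ and letting $K\to\infty$ proves (8). ∎
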